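\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,thmtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\declaretheorem[style=definition,qed=$\dashv$,numberwithin=section]{definition}
\declaretheorem[style=plain,sibling=definition]{theorem}
\declaretheorem[style=plain,sibling=definition]{lemma}
\declaretheorem[style=plain,sibling=definition]{claim}
\declaretheorem[style=plain,sibling=definition]{fact}
\declaretheorem[style=definition,sibling=definition]{remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rg}{\mathrm{rg}}
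\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Meas}{\mathfrak{M}}
\newcommand{\sforces}{\Vdash^{\mathrm{s}}}
\newcommand{\dfn}{\textbf}

\begin{document}
\title{Weak comparison in the HOD of a determinacy model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove from $\AD^++V=L(\pow(\RR))$ that $\HOD$, equipped with the $\Sigma_2$ theory of the ordinals, satisfies weak comparison. Woodin proved this when $V$ is constructed from its Suslin co-Suslin sets, and Goldberg and Sargsyan left the general case open. The main step is a theorem of $\ZFC$. If $\eta$ is a limit of Woodin cardinals, then a countable hull of $V$ has an $\RR$-genericity iterate such that every set of reals in its derived model, Suslin there or not, is ${<\eta}$-homogeneously Suslin in $V$.
\end{abstract}

\section{Introduction}\label{sec:intro}

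The $\HOD$ of a determinacy model is expected to be a canonical inner model. For $L(\RR)$ this is a theorem of Steel and Woodin, and Steel \cite{mousepairs} has proved it for models of $\AD_\RR$ with hod pair capturing. For an arbitrary model of $\AD^++V=L(\pow(\RR))$ no fine structure is available, and one looks for direct proofs of its consequences. The most basic of these is comparison, which Goldberg \cite[\S2.3]{UA} put in a form that does not mention mice.

We use the formulation of Goldberg and Sargsyan \cite{GS}. Let $\HH$ be the structure $(\HOD,\in,\mathscr{T})$, where $\mathscr{T}$ is the $\Sigma_2$ theory of $V$ in ordinal parameters. A structure is \dfn{finitely generated} iff all its elements are definable in it from a single one. An elementary embedding $k:H\to H^*$ between transitive structures is \dfn{close} iff $k^{-1}[A]\in H$ for every $A\in H^*$.

\begin{theorem}[Weak comparison]\label{thm:main}
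Assume $\AD^++V=L(\pow(\RR))$. Let $H_0,H_1$ be finitely generated transitive structures which embed elementarily into $\HH$. Then either $H_0\in H_1$, or $H_1\in H_0$, or there are close embeddings $k_0:H_0\to H^*$ and $k_1:H_1\to H^*$ into a common structure.
\end{theorem}

Woodin proved this under the further hypothesis $V=L(\RR,\Hom)$, where $\Hom$ is the class of Suslin co-Suslin sets; see \cite[Theorem 2.5]{GS}. He deduced the Ultrapower Axiom in $\HOD$, and that consequence passes to the general case by reflection. Whether weak comparison itself holds without the further hypothesis is stated as open in \cite{GS}, after the proof just cited. The hypothesis fails, for example, in every model of the Largest Suslin Axiom.

The known proof takes from each $H_\ell$ a model with infinitely many Woodin cardinals, and iterates the two models until they have derived models with the same reals. By an argument of Steel \cite{towerfree}, the Suslin co-Suslin sets of these derived models are homogeneously Suslin in the background universe, so Wadge's lemma compares them. The argument needs a tree for the set and a tree for its complement. For the remaining sets it gives nothing, and it is not clear that they are even independent of the iteration chosen. We show that the iteration can be chosen so as to control all of them.

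\begin{theorem}[$\ZFC$]\label{thm:derived}
Let $\eta$ be a limit of Woodin cardinals, and let $\Omega>\eta$ be such that $V_\Omega\models\ZFC$ and $V_\Omega\prec_{\Sigma_2}V$. Let $N$ be countable and transitive, and let $\sigma:N\to V_\Omega$ be elementary with $\sigma(\eta^N)=\eta$. Then in any outer model in which $\RR^V$ is countable, there are a countable $N^*$, a close $\pi:N\to N^*$ and an elementary $\sigma^*:N^*\to V_\Omega$ with $\sigma^*\circ\pi=\sigma$, such that:
\begin{enumerate}[label=--]
\item $\RR^V$ is the set of reals of a symmetric collapse of $N^*$ at $\pi(\eta^N)$, and
\item every set of reals in the resulting derived model belongs to $\Hom_{<\eta}^V$.
\end{enumerate}
\end{theorem}

The method has a parallel in the work of Schlutzenberg and Trang on hybrid mice over $\RR$ \cite[\S3]{ST}. They recover an operator from a formula which \emph{determines itself on generic extensions} of the iterates of a mouse. Since the reals have no canonical enumeration, they use one object that serves every generic enumeration at once, namely Sargsyan's tree for making a structure generically generic \cite{hodmice}. We aim for a similar property of self-determination, for an arbitrary definition of a set in the derived model. Our one object is a canonical strategy in a closed game. It responds to any enumeration of the reals by building a branch through a fixed tree.

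The proof has three main features. First, the tree cannot project to the set $A$ in question, which need not be Suslin. Instead it allows only countably many candidates for the restriction of $A$ to any given sequence of reals. Its construction rests on the analysis of measures and envelopes due to Martin and Woodin, in the form given by Wilson \cite{wilson}. Second, we realize countably many different iterates in a single hull without disturbing a given small generic. If a definition never determined itself, this would produce a perfect set of candidates. Third, we choose the realizations so that a definition which has determined itself continues to do so at all later stages.

In \S\ref{sec:covers} we construct the trees, working under determinacy. The lemmas on realizations are in \S\ref{sec:good}, and Theorem \ref{thm:derived} is proved in \S\ref{sec:terms}. In \S\ref{sec:wc} we deduce Theorem \ref{thm:main}, following the outline of \cite{GS}.

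\subsection{Conventions and notation}

Reals are elements of $\om^\om$, and $\chi_A$ is the characteristic function of $A$. Fix a bijection $k\mapsto((k)_0,(k)_1)$ from $\om$ to $\om\times\om$ with $(k)_0\leq k$. For $n\leq\om$ and $\vec x\in\RR^n$, define $\oplus\vec x\in\om^n$ by $(\oplus\vec x)(k)=x_{(k)_0}((k)_1)$.

A \dfn{measure} is a countably complete ultrafilter, possibly principal. A set $X$ is \dfn{$U$-large} iff $X\cap\bigcup U\in U$. A \dfn{tower} is a sequence $\langle\mu_n\rangle_{n<\om}$ in which $\mu_n$ is a measure on $n$-tuples and projects to the earlier measures. It is \dfn{countably complete} iff for all choices of $X_n\in\mu_n$ there is $f$ with $f\rest n\in X_n$ for every $n$. Under $\ZFC$ this is equivalent to the wellfoundedness of the direct limit of the ultrapowers. $\Hom_\kappa$ is the class of $\kappa$-homogeneously Suslin sets, and $\Hom_{<\eta}=\bigcap_{\kappa<\eta}\Hom_\kappa$.

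Close embeddings are cofinal, and closeness is preserved by composition and by direct limits. An embedding is \dfn{above $\gamma$} iff it is the identity on $\gamma+1$.

\section{Thin covers}\label{sec:covers}

\begin{definition}
A tree $S$ on $\om\times2\times\lambda$ is \dfn{thin} iff for every real $y$, the set $\{b\in2^\om\mid(y,b)\in p[S]\}$ is countable.

A \dfn{cover} of $A\sub\RR$ is a pair $(S,F)$ such that $S$ is a thin tree on some $\om\times2\times\lambda$, the function $F:\RR^{<\om}\to\lambda^{<\om}$ preserves length and extension, and
\[(\oplus\vec x,\ \chi_A\circ\vec x,\ F(\vec x))\in S\quad\text{for all }\vec x\in\RR^{<\om}.\qedhere\]
\end{definition}

The last condition involves only finite sequences. So $F$ yields a branch through $S$ for every enumeration of the reals, including enumerations in outer models.

\begin{remark}\label{rem:dagger}
Given $S$, let $S^\dagger$ be the natural tree of attempts to build a real $y$ and pairs $(b_u,f_u)$, for $u\in2^{<\om}$, with the following properties: $(y\rest|b_u|,b_u,f_u)\in S$; the pairs increase with $u$; and $b_{u0},b_{u1}$ are incompatible. This is a tree on a wellorderable set, defined absolutely from $S$. If $S$ is thin then $S^\dagger$ is wellfounded. If $S$ is countable the converse holds, by the usual proof of the perfect set theorem for analytic sets.
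\end{remark}

\begin{theorem}\label{thm:cover}
Assume $\AD^++V=L(\pow(\RR))$. Then every set of reals has a cover.
\end{theorem}

We use the following standard part of the theory of $\AD^+$. See \cite{DMT}, \cite[\S3]{jackson} and \cite{larson}. For $\DC$, use that $V=L(Z,\RR)$ for a set of ordinals $Z$, as in \cite[\S2]{IT}.

\begin{fact}\label{fact:largest}
Assume $\AD^++V=L(\pow(\RR))$, and that some set of reals is not Suslin. Then $\DC$ holds and there is a largest Suslin cardinal $\kappa$. The class $\Gamma$ of $\kappa$-Suslin sets is nonselfdual, and is closed under countable unions, countable intersections and real quantifiers. There are $P_0\in\Gamma$ and a $\Gamma$-norm $\psi$ from $P_0$ onto $\kappa$.
\end{fact}

The next lemma is essentially due to Martin and Woodin. The proof follows Wilson \cite{wilson}.

\begin{lemma}\label{lem:measures}
Assume $\AD+\DC$. Let $T$ be a tree on $\om\times\kappa$, and let $\Meas$ be the set of all measures on the sets $\kappa^n$, $n<\om$. If $\Meas$ is a surjective image of $\RR$, then $\RR\setminus p[T]$ is Suslin.
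\end{lemma}

\begin{proof}
Write $T_s=\{u\mid(s,u)\in T\}$. If $\nu'$ projects to $\nu$, let $j_{\nu,\nu'}$ be the natural map between the two ultrapowers of the ordinals. Given a countable $\sigma\sub\Meas$, let $B_\sigma$ be the set of reals $x$ for which there is a function $h$ as follows. Its domain is the set of $\nu\in\sigma$ which concentrate on some $T_{x\rest n}$, it satisfies $h(\nu)<j_\nu(\kappa^+)$, and $h(\nu')<j_{\nu,\nu'}(h(\nu))$ whenever $\nu'$ projects properly to $\nu$.

The set $B_\sigma$ is Suslin. If $x\notin p[T]$ then $x\in B_\sigma$: let $h(\nu)$ be the ordinal represented by the rank function of $T_x$. So it is enough to find $\sigma$ with $B_\sigma\cap p[T]=\emptyset$. Suppose there is none.

Let $\nu_0$ be the measure on $\kappa^0$. For $\sigma\ni\nu_0$, consider the following game. Player I begins with an ordinal $h_0$. In round $n$:
\begin{enumerate}[label=--]
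\item I plays $x(n)$ and $f(n)$ such that $(x\rest(n+1),f\rest(n+1))\in T$,
\item II plays $\nu_{n+1}\in\sigma$ concentrating on $T_{x\rest(n+1)}$ and projecting to $\nu_n$,
\item I plays $h_{n+1}<j_{\nu_n,\nu_{n+1}}(h_n)$.
\end{enumerate}
The first player unable to move loses, and I wins infinite runs. Any $x\in B_\sigma\cap p[T]$ gives I a winning strategy. The game is closed and his moves are wellordered, so he has a canonical winning strategy $\tau_\sigma$.

The cone measure induces a fine measure on the countable subsets of $\Meas$, and ``most'' will refer to it. We define a single sequence $\langle\nu_n\rangle_{n<\om}$ which is a legal play against $\tau_\sigma$ for most $\sigma$. Given $\nu_0,\ldots,\nu_n$, let $x^\sigma(n),f^\sigma(n)$ be the next moves of $\tau_\sigma$. Then $x^\sigma(n)$ has a constant value $x(n)$ for most $\sigma$. Put
\[\nu_{n+1}=\{X\sub\kappa^{n+1}\mid f^\sigma\rest(n+1)\in X\text{ for most }\sigma\}.\]
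This measure concentrates on $T_{x\rest(n+1)}$, projects to $\nu_n$, and belongs to most $\sigma$.

Fix one $\sigma$ for which all these moves are legal, and let $H_n$ be a function representing, modulo $\nu_n$, the response $h_n$ of $\tau_\sigma$. Then $H_{n+1}(u)<H_n(u\rest n)$ for $\nu_{n+1}$-almost all $u$. Hence for most $\sigma'$, the ordinals $H_n(f^{\sigma'}\rest n)$ form an infinite decreasing sequence, a contradiction.
\end{proof}

\begin{lemma}\label{lem:P}
Adopt the hypotheses of \ref{fact:largest}, and let $A\sub\RR$. There is a Suslin set $P\sub\RR\times\RR\times2$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{P:a} for every countable $\sigma\sub\RR$ there is $w$ such that $(w,x,\chi_A(x))\in P$ for all $x\in\sigma$;
\item\label{P:b} for every $\vec x\in\RR^\om$, the set $\{b\in2^\om\mid\exists w\,\forall i\ (w,x_i,b(i))\in P\}$ is countable.
\end{enumerate}
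\end{lemma}

\begin{proof}
Let $\kappa,\Gamma,P_0,\psi$ be as in \ref{fact:largest}, and let $\langle C_z\rangle_{z\in\RR}$ be the sections of a $\Gamma$ set which is universal for the $\Gamma$ subsets of $\RR\times2$. Say that $z$ is a \dfn{code} for $X\sub\kappa$ iff $C_z\sub P_0\times2$, every $(v,i)\in C_z$ has $i=\chi_X(\psi(v))$, and every $\beta<\kappa$ is $\psi(v)$ for some $(v,i)\in C_z$. In this case write $X_z=X$. By the Coding Lemma \cite[7D.5]{mosch}, every subset of $\kappa$ has a code.

Given a measure $\nu$ on $\kappa$, consider the game on $\om$ in which I produces $x$, II produces $z$, and II wins iff $z$ is a code and $(x\in A\iff X_z\in\nu)$. A winning strategy $\tau$ for I determines $\nu$, since for every code $z$ we have $X_z\in\nu$ iff $\tau(z)\notin A$. Suppose that I wins for every $\nu$. Then the measures on $\kappa$, and hence those on the sets $\kappa^n$, are a surjective image of $\RR$. By \ref{lem:measures}, the complement of every $\Gamma$ set is Suslin, and so lies in $\Gamma$. This is impossible, as $\Gamma$ is nonselfdual.

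So fix $\nu$ and a continuous $h$ given by a winning strategy for II. Let
\[(w,x,i)\in P\iff w\in P_0\ \wedge\ \exists v\in P_0\,[(v,i)\in C_{h(x)}\wedge\psi(v)=\psi(w)].\]
Then $P\in\Gamma$. Since $h(x)$ is always a code, $(w,x,i)\in P$ iff $w\in P_0$ and $i=\chi_{X_{h(x)}}(\psi(w))$.

For \ref{P:a}, use countable completeness to find $\beta<\kappa$ such that for all $x\in\sigma$, $\beta\in X_{h(x)}$ iff $X_{h(x)}\in\nu$. Any $w$ with $\psi(w)=\beta$ works. For \ref{P:b}, note that $b$ depends only on $\psi(w)$. So the set in question is a wellorderable set of reals, and is therefore countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
If every set of reals is Suslin, let $P=\{(w,x,\chi_A(x))\mid w,x\in\RR\}$. Otherwise take $P$ from \ref{lem:P}. Fix a tree $T$ projecting to $P$.

Let $\mathcal C$ be the closed set of triples $(\oplus\vec x,b,f)$, with $\vec x\in\RR^\om$, such that $f$ codes a real $w$ and, for each $i$, a branch $e_i$ of $T$ over $(w,x_i,b(i))$. Here $f(k)$ is an ordinal coding the pair $(w(k),e_{(k)_0}((k)_1))$. Let $S_0$ be the tree of initial segments of members of $\mathcal C$. By \ref{P:b}, $S_0$ is thin.

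For $\sigma\sub\RR$, let $G_\sigma$ be the game in which, in round $n$, I plays $x_n\in\sigma$ and II plays an ordinal $f(n)$. Player II wins iff $(\oplus\vec x,\chi_A\circ\vec x,f)\in S_0$ at the end of every round, where $\vec x$ and $f$ list the moves so far. If one $w$ satisfies $(w,x,\chi_A(x))\in P$ for all $x\in\sigma$, then II wins, by playing $w$ and leftmost branches. When every set is Suslin this applies to $\sigma=\RR$, and the strategy is the required $F$.

In the other case, it applies by \ref{P:a} to the set $\sigma_d$ of reals recursive in a Turing degree $d$. Let $F_d$ be the strategy for II in $G_{\sigma_d}$ which always plays the least ordinal leading to a position from which she can win. It is winning, and it depends only on $d$. Let $S$ be the ultrapower of $S_0$ by the cone measure, and let $F(\vec x)$ be represented by $d\mapsto F_d(\vec x)$. By $\DC$ and countable completeness, $S$ is a tree on some $\om\times2\times\lambda$ and $p[S]=p[S_0]$. So $(S,F)$ is a cover of $A$.
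\end{proof}

\section{Good embeddings}\label{sec:good}

In this section and the next we assume $\ZFC$, and fix $\eta$ and $\Omega$ as in Theorem \ref{thm:derived}. We need the following results of Martin, Steel and Woodin; see \cite{DMT}.

\begin{fact}\label{fact:hom}
$\Hom_{<\eta}$ contains the Borel sets, and is closed under Boolean operations, continuous preimages and real quantifiers. Its members are determined. For all sufficiently large $\kappa<\eta$ we have $\Hom_\kappa=\Hom_{<\eta}$.
\end{fact}

\begin{definition}
A \dfn{realized model} is a pair $(N,\sigma)$ such that $N$ is countable and transitive, $\sigma:N\to V_\Omega$ is elementary, and $\eta\in\rg(\sigma)$. We write $\eta^N=\sigma^{-1}(\eta)$.

Let $\pi:N\to N'$ be close, with $N'$ countable. For $a\in N'$, let $\xi$ be least such that $a\in\pi(V_\xi^N)$, and put
\[\nu^\pi_a=\{X\in\pow(V_\xi)^N\mid a\in\pi(X)\}.\]
By closeness $\nu^\pi_a\in N$, and it is a measure there. A \dfn{realization} of $\pi$ is an elementary $\sigma':N'\to V_\Omega$ with $\sigma'\circ\pi=\sigma$.

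We say that $\pi$ is \dfn{$\sigma$-good} iff for every choice of sets $Y_a\in\sigma(\nu_a^\pi)$, for $a\in N'$, there is a realization $\sigma'$ with $\sigma'(a)\in Y_a$ for all $a$. A realization $\sigma'$ is \dfn{tight} iff $\pi'\circ\pi$ is $\sigma$-good whenever $\pi':N'\to N''$ is $\sigma'$-good.
\end{definition}

Suppose that $\pi$ is close and above $\gamma$. Then each $\nu^\pi_a$ is $\gamma^+$-complete in $N$. The completeness of a nonprincipal measure is a measurable cardinal, so each $\nu^\pi_a$ is in fact $|V_{\gamma+\om}|^+$-complete in $N$. In particular $V_{\gamma+\om}^N=V_{\gamma+\om}^{N'}$, and $\pi$ is the identity there. Note also that $\id:N\to N$ is $\sigma$-good, with tight realization $\sigma$.

The next lemma is a version of an observation of Windszus; see \cite{towerfree}.

\begin{lemma}\label{lem:tower}
Let $(N,\sigma)$ be a realized model.
\begin{enumerate}[label=\textup{(\arabic*)}]
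\item\label{tower:1} Let $\pi:N\to N'$ be close, and let $\vec a=\langle a_n\rangle_{n<\om}$ enumerate $N'$. Then $\pi$ is $\sigma$-good iff the tower $\langle\sigma(\nu^\pi_{\vec a\rest n})\rangle_{n<\om}$ is countably complete.
\item\label{tower:2} If $\gamma<\eta^N$ and $\Hom_{\sigma(\gamma)}=\Hom_{<\eta}$, then the set of reals coding $\sigma$-good embeddings above $\gamma$ is in $\Hom_{<\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{tower:1} If $\pi$ is good, then $\langle\sigma'(a_n)\rangle_{n<\om}$ threads any given sequence of large sets, for a suitable realization $\sigma'$. Conversely, suppose that the tower is countably complete, and let sets $Y_a$ be given. Choose $f$ such that $f(n)\in Y_{a_n}$ for all $n$, and $f\rest n\in\sigma(X)$ for all $n$ and all $X\in\nu^\pi_{\vec a\rest n}$. Only countably many large sets are involved, so $f$ exists. Then $a_n\mapsto f(n)$ is the required realization.

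\ref{tower:2} Fix an enumeration $\langle\nu_k\rangle_{k<\om}$ of the $\gamma^+$-complete measures of $N$. The set of $t\in\om^\om$ such that $\langle\nu_{t(n)}\rangle_{n<\om}$ is a tower over $N$ is closed. On this set, $t\mapsto\langle\sigma(\nu_{t(n)})\rangle_{n<\om}$ is a $\sigma(\gamma)$-complete homogeneity system. So the set $W$ of those $t$ for which the image tower is countably complete is in $\Hom_{<\eta}$. By \ref{tower:1}, the set we want is projective in $W$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $(N,\sigma)$ be a realized model, let $\delta$ be Woodin in $N$, let $\gamma<\delta$, and let $x\in\RR$. Then there are a $\sigma$-good $\pi:N\to N'$ above $\gamma$ and an $N'$-generic $g'\sub\Col(\om,\pi(\delta))$ such that $x\in N'[g']$.
\end{lemma}

\begin{proof}
We quote two theorems, used in the same way in \cite{towerfree}. By Neeman \cite{neeman}, there is a $2^\om$-closed iteration tree $\Tt$ on $N$, of length $\om$ and with all critical points above $\gamma$, such that for every cofinal wellfounded branch $b$, the real $x$ lies in a $\Col(\om,i_b(\delta))$-generic extension of $M^\Tt_b$. By Martin and Steel \cite{MS}, every $2^\om$-closed tree of length $\om$ on $V$ has a cofinal wellfounded branch. Let $b$ be such a branch for the copy $\sigma\Tt$ on $V$. Write $i_{m,n}$ and $j_{m,n}$ for the embeddings of $\Tt$ and $\sigma\Tt$ respectively. Let $N'=M_b^\Tt$, $\pi=i_{0,b}$ and $j=j_{0,b}$.

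Each finite initial segment of $\Tt$ is definable over $N$, and the copy maps on its models are restrictions of $\sigma$. For $a=i_{n,b}(\bar a)$ with $n\in b$, put $\tau(a)=j_{n,b}(\sigma(\bar a))$. This embeds $N'$ into $M_b^{\sigma\Tt}$, so $N'$ is wellfounded. The map $\pi$ is close, since each $i_{0,n}$ is definable over $N$.

Now $X\in\nu_a^\pi$ iff $\bar a\in i_{0,n}(X)$. Applying $\sigma$, we get $Y\in\sigma(\nu_a^\pi)$ iff $\tau(a)\in j(Y)$. So the direct limit of the tower in \ref{lem:tower}\ref{tower:1} embeds into $M_b^{\sigma\Tt}$, and is wellfounded. Hence $\pi$ is $\sigma$-good.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $(N,\sigma)$ be a realized model, and let $\pi:N\to N'$ be $\sigma$-good and above $\gamma$. Let $X\prec V_\Omega$ be countable with $\rg(\sigma)\sub X$. Then there are a tight realization $\sigma'$ of $\pi$ and a countable $X'\prec V_\Omega$ such that
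\[X\cup\rg(\sigma')\sub X'\quad\text{and}\quad X'\cap V_{\sigma(\gamma)+\om}=X\cap V_{\sigma(\gamma)+\om}.\]
\end{lemma}

\begin{proof}
We first find one system of sets which tests goodness.

\begin{claim}\label{clm:test}
There are sets $Z_\nu\in\sigma(\nu)$, one for each measure $\nu$ of $N$, with the following property. If $\rho:N\to P$ is close, $P$ is countable, and $\rho$ has a realization $\sigma_P$ with $\sigma_P(a)\in Z_{\nu_a^\rho}$ for all $a\in P$, then $\rho$ is $\sigma$-good.
\end{claim}

\begin{proof}
There are at most $2^{\aleph_0}$ such pairs $(\rho,P)$. For each $\rho$ which is not good, choose sets $Y_a^\rho$ witnessing this. Let $Z_\nu$ be the intersection of all the $Y_a^\rho$ with $\nu_a^\rho=\nu$. Every measure is $(2^{\aleph_0})^+$-complete, so $Z_\nu\in\sigma(\nu)$.
\end{proof}

Let $U$ be a measure of $N'$, and let $\xi$ be least with $\bigcup U\sub\pi(V_\xi^N)$. Put
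\[\bar U=\{Z\in\pow(V_\xi)^N\mid\pi(Z)\text{ is $U$-large}\}.\]
By closeness, $\bar U$ is a measure of $N$. In $N$, a set $Z\sub V_\xi$ is in $\bar U$ iff $Z$ is $U'$-large for $\nu_U^\pi$-almost all $U'$. Applying $\sigma$, we see that $Z_{\bar U}$ is $U'$-large for $\sigma(\nu_U^\pi)$-almost all $U'$. So by goodness, $\pi$ has a realization $\sigma'$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{r:i} $Z_{\bar U}$ is $\sigma'(U)$-large for every measure $U$ of $N'$;
\item\label{r:ii} $\sigma'(a)\in Z$ for every $a\in N'$ and every $Z\in X\cap\sigma(\nu_a^\pi)$.
\end{enumerate}

To see that $\sigma'$ is tight, let $\pi':N'\to N''$ be $\sigma'$-good. If $b\in N''$ and $U=\nu_b^{\pi'}$, then $\nu_b^{\pi'\circ\pi}=\bar U$. By \ref{r:i} and the goodness of $\pi'$, there is a realization $\sigma''$ of $\pi'$ which sends each such $b$ into $Z_{\bar U}$. It is also a realization of $\pi'\circ\pi$, which is therefore $\sigma$-good by \ref{clm:test}.

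Finally, let $X'$ be the set of all $f(\sigma'(a))$, where $a\in N'$ and $f\in X$ is a function with domain $\bigcup\sigma(\nu_a^\pi)$. Then $X\cup\rg(\sigma')\sub X'$, and $X'\prec V_\Omega$ by the Tarski--Vaught test. Suppose that $f(\sigma'(a))\in V_{\sigma(\gamma)+\om}$. We may assume that all values of $f$ lie in $V_{\sigma(\gamma)+\om}$. By the completeness of $\sigma(\nu_a^\pi)$, the function $f$ is constant on some $Z\in\sigma(\nu_a^\pi)$, and we may take $Z\in X$. By \ref{r:ii}, $f(\sigma'(a))$ is the constant value, which is in $X$.
\end{proof}

\section{Terms which determine themselves}\label{sec:terms}

Let $N$ be a transitive model of $\ZFC$ in which $\bar\eta$ is a limit of Woodin cardinals, and let $G\sub\Col(\om,{<\bar\eta})$ be $N$-generic. Put $\RR^*=\bigcup_{\xi<\bar\eta}\RR\cap N[G\rest\xi]$. The model $N(\RR^*)$ is a \dfn{symmetric collapse} of $N$ at $\bar\eta$. Its \dfn{derived model} is $D=L(\Lambda,\RR^*)$, where $\Lambda$ is the collection of all $A\sub\RR^*$ in $N(\RR^*)$ with $L(A,\RR^*)\models\AD^+$, all computed in $N(\RR^*)$. Woodin's derived model theorem says that $D\models\AD^++V=L(\pow(\RR))$; see \cite{DMT}.\footnote{All we use about $D$ is this, together with the fact that it is an inner model of $N(\RR^*)$ which contains $\RR^*$ and is definable there.}

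Every element of $N(\RR^*)$ is definable there from a parameter in some $N[G\rest\xi]$. If $g$ is $N$-generic for a poset in $V^N_{\bar\eta}$ and $a\in N[g]$, then by homogeneity all symmetric collapses of $N[g]$ agree on the truth of $\varphi(a)$. We write $N[g]\sforces\varphi(a)$ when it is true in them.

\begin{definition}
A \dfn{condition} is a tuple $p=(N,\sigma,\gamma,g)$ such that $(N,\sigma)$ is a realized model, $\gamma<\eta^N$, $\Hom_{\sigma(\gamma)}=\Hom_{<\eta}$, and $g\sub\Col(\om,\gamma)$ is $N$-generic.

A \dfn{continuation} of $p$ consists of a $\sigma$-good $\pi:N\to N'$ above $\gamma$, an ordinal $\gamma'\in[\gamma,\pi(\eta^N))$, and an $N'$-generic $g'\sub\Col(\om,\gamma')$ with $g\in N'[g']$. It \dfn{absorbs} the reals of $N'[g']$. We also write $\pi$ for the lift $N[g]\to N'[g]$.

An \dfn{extension} of $p$ is a continuation together with a tight realization $\sigma'$ of $\pi$. We identify it with the condition $(N',\sigma',\gamma',g')$, remembering $\pi$.
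\end{definition}

By tightness, a continuation of an extension of $p$ is a continuation of $p$, and an extension of an extension is an extension. By \ref{lem:realize}, every continuation can be made into an extension. Given $\xi<\eta^N$ and finitely many reals, there is a continuation which absorbs them and has $\gamma'\geq\pi(\xi)$. To get it, apply \ref{lem:generic} to a real coding these reals and $g$.

\begin{definition}
Let $p=(N,\sigma,\gamma,g)$ be a condition. A \dfn{term} at $p$ is a pair $\tau=(\varphi,a)$ such that $a\in N[g]$ and $N[g]\sforces\{x\in\RR\mid\varphi(x,a)\}\in D$. A continuation which absorbs $x$ \dfn{accepts} $x$ iff $N'[g']\sforces\varphi(x,\pi(a))$, and otherwise \dfn{rejects} $x$.

We say that $\tau$ \dfn{determines itself at $p$} iff no real is accepted by one continuation of $p$ and rejected by another. In this case $A_{\tau,p}$ is the set of reals accepted by some continuation. At an extension of $p$ we write $\tau$ also for the term $(\varphi,\pi(a))$.
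\end{definition}

A decision made by an extension is kept by all its continuations. This follows from the elementarity of the lifted embedding, since a symmetric collapse of the larger generic extension is also one of the smaller.

\begin{lemma}\label{lem:ishom}
If $\tau$ determines itself at $p$, then $A_{\tau,p}\in\Hom_{<\eta}$.
\end{lemma}

\begin{proof}
The set $A_{\tau,p}$ is projective in the set of \ref{lem:tower}\ref{tower:2}. Apply \ref{fact:hom}.
\end{proof}

We now come to the main lemma.

\begin{lemma}\label{lem:dense}
Let $\tau$ be a term at $p$. Then $\tau$ determines itself at some extension of $p$.
\end{lemma}

\begin{proof}
Let $p=(N,\sigma,\gamma,g)$. Take any symmetric collapse of $N[g]$. By Theorem \ref{thm:cover}, its derived model has a cover $(S,F)$ of the set defined by $\tau$. This pair is definable from a parameter in a bounded generic extension. Enlarging $\gamma$ and $g$, which is an extension with $\pi=\id$, we may assume that the parameter is in $N[g]$. By homogeneity $S\in N[g]$, and it is forced over $N[g]$ that the same definition gives a cover $(S,F)$ of the set defined by $\tau$. By \ref{rem:dagger} and absoluteness,
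\begin{equation}\label{eq:wf}
N[g]\models\text{``$S^\dagger$ is wellfounded''.}
\end{equation}

Suppose that $\tau$ determines itself at no extension of $p$. We construct conditions $p_s=(N_s,\sigma_s,\gamma_s,g_s)$ for $s\in2^{<\om}$, reals $x_0,x_1,\ldots$, integers $0=m_0<m_1<\cdots$, and a countable $X\prec V_\Omega$, such that:
\begin{enumerate}[label=(\alph*)]
\item $p_\emptyset=p$, and if $s\sub t$ then $p_t$ extends $p_s$, via a commuting system of maps $\pi_{s,t}$;
\item $x_i\in N_s[g_s]$ for all $i<m_{|s|}$;
\item\label{c:split} for each $s$ there is $i<m_{|s|+1}$ such that $p_{s0}$ accepts $x_i$ and $p_{s1}$ rejects it;
\item\label{c:hull} $\rg(\sigma_s)\sub X$ for all $s$, and $X\cap V_{\sigma(\gamma)+\om}=\rg(\sigma)\cap V_{\sigma(\gamma)+\om}$.
\end{enumerate}

Suppose that level $n$ has been constructed. For each $s\in2^n$, choose a real $z_s$ and two continuations of $p_s$, one accepting $z_s$ and one rejecting it. Make them into extensions. Then extend each of these $2^{n+1}$ conditions once more, so as to absorb all the $z_s$. This gives level $n+1$, and we append the reals $z_s$ to the list.

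The model $X$ is the union of an increasing chain which starts with $\rg(\sigma)$. Each time we make a continuation into an extension, we do so by applying \ref{lem:realize} to the last model of the chain, and we add the resulting $X'$ to the chain. All the embeddings are above $\gamma$, and all the realizations send $\gamma$ to $\sigma(\gamma)$. So \ref{c:hull} holds.

Let $e:Q\to X$ invert the transitive collapse, and put $\rho_s=e^{-1}\circ\sigma_s:N_s\to Q$. Then $\rho_t\circ\pi_{s,t}=\rho_s$. By \ref{c:hull}, $V_{\gamma+\om}^Q=V_{\gamma+\om}^N$, and each $\rho_s$ is the identity there. So $g$ is generic over $Q$, and each $\rho_s$ lifts to an elementary map $N_s[g]\to Q[g]$. Let $S^Q=\rho_\emptyset(S)$. By (\ref{eq:wf}), $(S^Q)^\dagger$ is wellfounded in $Q[g]$, and hence in $V$. Since $S^Q$ is countable, it is thin by \ref{rem:dagger}.

Let $y=\oplus\langle x_i\rangle_{i<\om}$. For $s\in2^n$, let $b_s\in2^{m_n}$ record which of $x_0,\ldots,x_{m_n-1}$ are accepted by $p_s$. By homogeneity, $N_s[g_s]$ also decides the value of its version of $F$ at $(x_0,\ldots,x_{m_n-1})$. Call this value $f_s$; it is a finite sequence of ordinals of $N_s$. Since we have a cover,
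\[(y\rest m_n,\ b_s,\ f_s)\in\pi_{\emptyset,s}(S),\quad\text{and so}\quad(y\rest m_n,\ b_s,\ \rho_s(f_s))\in S^Q.\]
If $s\sub t$ then $b_s\sub b_t$ and $\pi_{s,t}(f_s)\sub f_t$, and therefore $\rho_s(f_s)\sub\rho_t(f_t)$. So for every $c\in2^\om$, letting $b_c=\bigcup_nb_{c\rest n}$, we have $(y,b_c)\in p[S^Q]$. By \ref{c:split}, the $b_c$ are pairwise distinct. This contradicts the thinness of $S^Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derived}]
Since $V_\Omega\prec_{\Sigma_2}V$, the least $\kappa$ with $\Hom_\kappa=\Hom_{<\eta}$ is in $\rg(\sigma)$. So there is a condition $p_0=(N,\sigma,\gamma_0,g_0)$.

Work in an outer model where $\RR^V$ is countable. Using a wellorder in $V$ of the set of conditions, build a sequence $p_n=(N_n,\sigma_n,\gamma_n,g_n)$ of conditions from $V$, each extending the previous one, with maps $\pi_{n,m}$. By bookkeeping and \ref{lem:dense}, we can arrange that:
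\begin{enumerate}[label=--]
\item every real of $V$ is in some $N_n[g_n]$;
\item for every $n$ and $\xi<\eta^{N_n}$ there is $m>n$ with $\gamma_m\geq\pi_{n,m}(\xi)$;
\item every term at any $p_n$ determines itself at some later $p_m$.
\end{enumerate}
Let $N^*$ be the direct limit. The maps $\sigma_n$ induce $\sigma^*:N^*\to V_\Omega$, so we may take $N^*$ to be transitive. The limit map $\pi:N\to N^*$ is close, and $\sigma^*\circ\pi=\sigma$.

The map $N_n\to N^*$ is above $\gamma_n$. So it lifts to $N_n[g_n]\to N^*[g_n]$, and these two models have the same reals. Thus $\RR^V$ is the increasing union of the sets $\RR\cap N^*[g_n]$, and the $\gamma_n$ are cofinal in $\pi(\eta^N)$. By the standard characterization of symmetric collapses \cite[\S3.1]{tower}, $N^*(\RR^V)$ is a symmetric collapse of $N^*$, and of each $N^*[g_n]$, at $\pi(\eta^N)$.

Let $A$ be a set of reals in its derived model. Then $A$ is defined in $N^*(\RR^V)$ from a parameter in some $N^*[g_n]$. Increasing $n$, we may assume that the parameter comes from $N_n[g_n]$. So the definition is the image of a term $\tau$ at $p_n$. Let $\tau$ determine itself at $p_m$, where $m\geq n$. Given $x\in\RR^V$, choose $k>m$ with $x\in N_k[g_k]$. By elementarity, $x\in A$ iff $p_k$ accepts $x$. Since $p_k$ is a continuation of $p_m$, this holds iff $x\in A_{\tau,p_m}$. So $A=A_{\tau,p_m}$, which is in $\Hom_{<\eta}^V$ by \ref{lem:ishom}.
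\end{proof}

\section{Weak comparison}\label{sec:wc}

Now assume $\AD^++V=L(\pow(\RR))$. As in \cite{GS}, we work in Morse--Kelley set theory without choice, so that we can speak of elementary embeddings into $\HH$. We use two theorems of Woodin. The first is \cite[Theorem 2.33]{OD}, with the additions recorded after \cite[Theorem 2.4]{GS}. For the second see \cite[\S2]{IT}.

\begin{fact}\label{fact:M}
There are an inner model $M\sub\HOD$ of $\ZFC$, a limit $\eta$ of Woodin cardinals of $M$, and a generic elementary embedding $j:V\to D$, where $D$ is a derived model of $M$ at $\eta$. Moreover $M$, $\eta$ and $i=j\rest\HH$ are definable over $\HH$ without parameters.
\end{fact}

\begin{fact}\label{fact:Z}
$\HOD=L[Z]$ for some $Z\sub\Theta$, and $V$ is contained in a set-generic extension of $\HOD$.
\end{fact}

By homogeneity, $K=\HH^D$ is contained in $M$ and is definable over $M$ from $\eta$. The map $i:\HH\to K$ is elementary and fixes every real. So every real of $\HOD$ is in $M$. By $\AD$, the set $\RR^M$ is countable in $V$.

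\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\ell=0,1$, let $a_\ell$ generate $H_\ell$, and let $e_\ell:H_\ell\to\HH$ be elementary. Choose $\Omega$ with $V_\Omega\prec V$ and $e_0(a_0),e_1(a_1)\in V_\Omega$. The theory of $(H_\ell,a_\ell)$ is definable from $\Omega$ and $e_\ell(a_\ell)$, so it is a real of $\HOD$, and hence of $M$. Thus $H_\ell$ is in $M$ and is countable there.

Let $N_\ell$, $K_\ell$ and $i_\ell:H_\ell\to K_\ell$ be the interpretations in $H_\ell$ of $M$, $K$ and $i$. The map $e_\ell$ embeds $N_\ell$ elementarily into $V_\Omega^M\prec M$, with $\eta$ in its range. By absoluteness, $M$ contains such an embedding. Apply Theorem \ref{thm:derived} in $M$, with $V$ as the outer model. We get a close $\pi_\ell:N_\ell\to N_\ell^*$ such that $N_\ell^*$ is countable, embeds elementarily into $V_\Omega^M$, and has a derived model $D_\ell$ with reals $\RR^M$ and
\[\Lambda_\ell:=\pow(\RR)^{D_\ell}\sub\Hom_{<\eta}^M.\]

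Put $k_\ell=\pi_\ell\circ i_\ell$. This is an elementary embedding from $H_\ell$ to $\HH^{D_\ell}$, and it is close. For if $A\in\HH^{D_\ell}$ then $A\in N_\ell^*$, so $\pi_\ell^{-1}[A]\in N_\ell\sub H_\ell$. Since $i_\ell$ is injective and definable over $H_\ell$, it follows that $k_\ell^{-1}[A]\in H_\ell$.

Write $D_\ell=L_{\alpha_\ell}(\Lambda_\ell)$. If $D_0=D_1$, then $k_0,k_1$ are as required. So suppose that $D_0\neq D_1$. Each $\Lambda_\ell$ is closed under complements and under Wadge reductions coded in $M$. By Wadge's lemma for $\Hom_{<\eta}^M$, one of them contains the other. By symmetry we may assume that $\Lambda_0\sub\Lambda_1$, and that $\alpha_0<\alpha_1$ if $\Lambda_0=\Lambda_1$. Let $t$ be the theory of $(H_0,a_0)$.

\begin{claim}
$t$ is ordinal definable in $D_1$.
\end{claim}

\begin{proof}
The pointclass $\Lambda_0$ is a Wadge initial segment of $\Lambda_1$, so it belongs to $D_1$ and is ordinal definable there. Let $\Phi(\alpha,\beta)$ be the statement: $L_\alpha(\Lambda_0)\models\ZF$, and $t$ is the theory of $\HH^{L_\alpha(\Lambda_0)}$ with its $\beta$th element distinguished. Because of $k_0$, we have $\Phi(\alpha_0,\beta)$ for some $\beta<\alpha_0$. It is enough to find $\alpha,\beta<\alpha_1$ satisfying $\Phi$. So we may assume that $\alpha_0\geq\alpha_1$, and therefore that $\Lambda_0\subsetneq\Lambda_1$.

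Let $D'=L_{\alpha_1}(\Lambda_0)$. This is an inner model of $D_1$ contained in $D_0$. So its sets of reals are just $\Lambda_0$, it satisfies $\AD^++V=L(\pow(\RR))$, and $\Theta^{D'}<\Theta^{D_1}$. Apply \ref{fact:Z} in $D'$. Since $D'$ is countable, we get $Z\sub\Theta^{D'}$ in $\HOD^{D'}$, a poset $\mathbb{Q}\in L_{\alpha_1}[Z]$, and a filter $G\sub\mathbb{Q}$ generic over $L_{\alpha_1}[Z]$, such that $\Lambda_0\in L_{\alpha_1}[Z][G]$.

In $D_1$, $\Theta$ is a limit of measurable cardinals, so $Z^\#$ exists there. Both $Z$ and $Z^\#$ lie in $\HOD^{D_1}\sub N_1^*$. This sharp is the true one, since the embedding of $N_1^*$ into $V_\Omega^M$ sends it to a true sharp, and so embeds each of the models it generates into a wellfounded model. Hence there is $c<\alpha_1$ such that $L_c[Z]\prec L[Z]$, and $L_c[Z]$ contains $\mathbb{Q}$ and a name for $\Lambda_0$.

It follows that $G$ is generic over $L[Z]$, that $L_c[Z][G]\prec L[Z][G]$, and that these two models have the same reals. Now $L_{\alpha_0}(\Lambda_0)\in L[Z][G]$. So $t\in L[Z][G]$, and that model satisfies $\exists\alpha\,\exists\beta\,\Phi(\alpha,\beta)$. By elementarity, there are such $\alpha,\beta<c$.
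\end{proof}

By the claim, $t\in\HH^{D_1}$. Regarding $t$ as a subset of $\om$, closeness gives $t=k_1^{-1}[t]\in H_1$. Finally, $H_0$ is the transitive collapse of the term model of $t$, which can be computed in $H_1$. So $H_0\in H_1$.
\end{proof}

\end{document}
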